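\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Rational graphs and embeddings of planar domains]
{Rational graphs and embeddings of countably connected planar domains into $\mathbb C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Forstneri\v c and Wold that a countably
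connected planar domain without point boundary components embeds properly
holomorphically into $\C^2$.
\end{abstract}

\maketitle

\section{Introduction}

A classical question asks whether each open Riemann surface can be realized as a
closed complex submanifold of $\C^2$. For domains in the Riemann sphere
$\P^1=\C\cup\{\infty\}$, Forstneri\v c and Wold \cite[Theorem 1.1]{FW13} obtained
the following result. The purpose of this paper is to give a simpler proof of it.

\begin{theorem}\label{main}
Let $\Omega\subsetneq\P^1$ be a domain whose boundary has finitely or countably many
components, each containing more than one point. Then there is a proper holomorphic
embedding $\Omega\hookrightarrow\C^2$.
\end{theorem}

The proof also allows point components, as long as only finitely many of them are
isolated (see Theorem \ref{main2} and Corollary \ref{cor}).

The finitely connected case of Theorem \ref{main} is due to Globevnik and
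Stens\o nes \cite{GS}. Wold \cite{W} gave another proof. He lifts a slit domain to
the graph of a rational function with a pole on every slit, and then moves the
resulting unbounded boundary curves to infinity by automorphisms of $\C^2$. For
bordered Riemann surfaces, Forstneri\v c and Wold \cite{FW09} produced such poles by
exposing boundary points, a technique based on a gluing theorem for conformal maps.
Majcen \cite{M} extended this to certain infinitely connected surfaces.

The proof of Theorem \ref{main} in \cite{FW13} begins with the circle domain
uniformization of He and Schramm \cite{HS}. Its main difficulty is that complementary
discs may accumulate at a point which has been sent to infinity. This is handled by
creating exposed wedges and by grouping the discs inside them into clusters.
Alarc\'on and Forstneri\v c \cite[\S 4]{AF} later shortened the induction. Theirs is
the simplest earlier proof known to us, and it still relies on exposing points and on
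the proof of the main lemma of \cite{FW13}.

Two observations let us avoid all of these tools.

First, as noted in \cite[Remark 4.1]{FW13}, not every boundary component has to
receive a pole. We observe that {\em the isolated components suffice}, since in a
countable compact Hausdorff space the isolated points are dense. Then no other
component accumulates at a pole, and near infinity the lifted boundary consists of
finitely many arcs. Wedges become unnecessary. The shape of the non-isolated
components plays no role either, so Koebe's classical theorem on planar Riemann
surfaces can replace that of He and Schramm.

Second, {\em the curve can remain the graph of a rational function} throughout the
construction. A new pole is created by adding one rational function, obtained from a
Riemann map (Lemma \ref{pole}). A graph is automatically embedded, so no exposing or
gluing is needed, and the polynomial hulls that occur are easy to compute.

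With these two changes, the method of \cite{W} for finitely connected domains proves
the whole theorem. Lemmas \ref{hull} and \ref{remove} below are versions of
Proposition 1 and Lemma 1 in \cite{W}, and the shear used in the latter goes back to
Buzzard and Forstneri\v c \cite{BF}. We include their proofs. Adding finitely many
poles at each step of the induction is the scheme of \cite{M,FW13}. From several
complex variables we quote only the Anders\'en--Lempert theorem and Rossi's local
maximum principle. The tools are prepared in \S\ref{sec:prel} and \S\ref{sec:key},
and Theorem \ref{main} is proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

We write $(z,w)$ for the coordinates on $\C^2$, $\ol\B_r\subset\C^2$ for the closed
ball of radius $r$ about the origin, and $\D\subset\C$ for the open unit disc. A
{\em disc} is a domain in $\P^1$ bounded by a smooth Jordan curve. A domain stays
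connected when finitely many pairwise disjoint closed discs contained in it are
removed.

Polynomially convex sets are understood to be compact, and $\wh Y$ is the polynomial
hull of $Y$. If $Q\subset\C^2$ is polynomially convex, then so are its images under
$\Aut\C^2$ and its unions with finite sets. By the maximum principle, the complement
of $Q$ in $\C^2$, and in any affine complex line, is connected.

The first result we quote is the Anders\'en--Lempert theorem \cite{AL} in the form
given by Forstneri\v c and Rosay \cite{FR}; see \cite[Theorem 4.12.1]{F}.

\begin{theorem}\label{AL}
Let $U\subset\C^2$ be open, and let $\Theta_t\colon U\to\C^2$ $(0\le t\le1)$ be a
smooth isotopy of injective holomorphic maps with $\Theta_0=\Id$. If $Y\subset U$ is
compact and $\Theta_t(Y)$ is polynomially convex for every $t$, then $\Theta_1$ is a
uniform limit on $Y$ of automorphisms of $\C^2$.
\end{theorem}

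The second is Rossi's local maximum principle \cite{R}; see also \cite[\S 2.1]{S}.

\begin{theorem}\label{Rossi}
Let $Y\subset\C^2$ and $T\subset\wh Y$ be compact, and let $\partial T$ be the
boundary of $T$ relative to $\wh Y$. Then $T$ lies in the polynomial hull of
$\partial T\cup(T\cap Y)$.
\end{theorem}

Let $\Omega\subsetneq\P^1$ be a domain and $Z=\P^1\setminus\Omega$. We recall some
plane topology. The boundary components of $\Omega$ are the boundaries of the
components of $Z$, and the complement of each component of $Z$ is simply connected.
The space of components of $Z$ is the space of ends of $\Omega$, so it is a
topological invariant of $\Omega$. A component of $Z$ is {\em isolated} if it is open
in $Z$. A subset of $Z$ is {\em clopen} if it is both open and closed in $Z$.

\begin{definition}
A {\em hole} of $\Omega$ is a disc whose closure is an isolated component of $Z$. We
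say that $\Omega$ has {\em dense holes} if every nonempty clopen subset of $Z$
contains a hole.
\end{definition}

The next lemma is the only place where countability is used.

\begin{lemma}\label{holes}
Suppose that $Z$ has at most countably many components and no isolated points. Then
$\Omega$ is biholomorphic to a domain with dense holes.
\end{lemma}

\begin{proof}
Suppose that a nonempty clopen set $Z_0\subset Z$ contains no isolated component.
Then every nonempty clopen subset of $Z_0$ is disconnected, so it splits into two
nonempty clopen sets. Repeated splitting gives uncountably many decreasing sequences
of clopen sets, whose intersections are nonempty, pairwise disjoint unions of
components of $Z$. This is impossible. Hence the isolated components
$C_1,C_2,\ldots$ are dense in the space of components.

Since $C_j$ is not a point, there is a conformal map $\chi_j$ of $\P^1\setminus C_j$
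onto $\P^1\setminus\ol\D$. Choose $r_j>1$ so close to $1$ that the annulus
$A_j=\{1<|\chi_j|<r_j\}$ lies within spherical distance
$\frac13\mathrm{dist}(C_j,Z\setminus C_j)$ of $C_j$. These annuli lie in $\Omega$ and
are pairwise disjoint. For each $j$, glue a copy of $\{|t|<r_j\}$ to $\Omega$ along
$A_j$ by means of $\chi_j$, and call the result $R$.

Replacing finitely many of the discs $C_j\cup A_j\subset\P^1$ by the discs
$\{|t|<r_j\}$ gives a topological sphere, and $R$ is an increasing union of domains
in such spheres. So $R$ is a Riemann surface of genus zero. By Koebe's theorem, every
such surface is biholomorphic to a domain in $\P^1$ (see \cite[Chapter III]{AS}). In
the resulting copy of $\Omega$, the end defined by $C_j$ is bounded by a hole, namely
the $j$-th copy of $\{|t|<1\}$. These ends are dense, which proves the lemma.
\end{proof}

If the components of $Z$ are round discs, the first paragraph of the proof is all
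that is needed.

We now turn to graphs. For a rational function $h$, let $P_h\subset\P^1$ consist of
$\infty$ and the poles of $h$. The map
\[
  G_h\colon\P^1\setminus P_h\to\C^2,\qquad G_h(z)=(z,h(z)),
\]
is a proper holomorphic embedding. For $A\subset\P^1$ we abbreviate
$G_h(A\setminus P_h)$ to $G_h(A)$; this set is closed in $\C^2$ if $A$ is closed. A
compact set $S\subset\P^1\setminus P_h$ will be called {\em $h$-convex} if every
component of $\P^1\setminus S$ meets $P_h$.

\begin{lemma}\label{hull}
Let $Q\subset\C^2$ be polynomially convex. Then $G_h^{-1}(Q)$ is $h$-convex. If $S$
is any $h$-convex set containing $G_h^{-1}(Q)$, then $Q\cup G_h(S)$ is polynomially
convex.
\end{lemma}

\begin{proof}
If a component $U$ of $\P^1\setminus G_h^{-1}(Q)$ missed $P_h$, the maximum principle
would give $G_h(U)\subset\wh Q=Q$. This contradiction proves the first claim.

Write $h=p/q$ with coprime polynomials $p,q$. The image of $G_h$ is the curve
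$X=\{q(z)w=p(z)\}$. There are polynomials $a,b$ with $ap+bq=1$, so $1/q=ah+b$. Hence
every rational function with poles in $P_h$ is a polynomial in $z$ and $h$. By
Runge's theorem, such functions separate $S$ from each point outside $S\cup P_h$.
Since the hull of $G_h(S)$ lies in $X$, the set $G_h(S)$ is polynomially convex.

Put $Y=Q\cup G_h(S)$. Given $x\notin Q\cup X$, choose a polynomial $u$ with $u(x)=1$
and $|u|<1$ on $Q$. For large $N$, the polynomial $(qw-p)u^N$ shows that
$x\notin\wh Y$. Thus $\wh Y\subset Q\cup X$. The relative boundary of
$T=\wh Y\cap X$ in $\wh Y$ therefore lies in $Q\cap X\subset G_h(S)$. Also
$T\cap Y=G_h(S)$. Theorem \ref{Rossi} gives $T\subset G_h(S)$, so $\wh Y=Y$.
\end{proof}

The following lemma takes the place of the exposing of points in \cite{FW09,FW13}. It
adds a pole on the boundary of a disc, while the graph outside the disc continues to
avoid a given obstacle.

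\begin{lemma}\label{pole}
Let $h$ be a rational function, $\Delta$ a disc, and $c\in b\Delta\setminus P_h$. Let
$A\subset\P^1\setminus\Delta$ be a closed set containing $c$, and let $Q$ be a
polynomially convex set disjoint from $G_h(A)$. Given a compact set
$K\subset\P^1\setminus\{c\}$ and $\epsilon>0$, there is a rational function $k$ such
that
\begin{itemize}
\item[\rm(1)] $k$ has a simple pole at $c$, and its other poles lie in $\Delta$,
\item[\rm(2)] $|k|<\epsilon$ on $K$, and
\item[\rm(3)] $G_{h+k}(A)\cap Q=\emptyset$.
\end{itemize}
The argument of the residue of $k$ at $c$ can be chosen outside any given finite set.
\end{lemma}

\begin{proof}
The compact set $\Sigma=\{t\in\C:(c,h(c)+t)\in Q\}$ has connected complement and does
not contain $0$. By thickening an arc from $0$ to $\infty$, we find a disc in
$\P^1\setminus\Sigma$ containing both points. Let $\chi$ map $\D$ conformally onto
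this disc, normalized so that $\chi(-s)=0$ and $\chi(s)=\infty$ for some $s\in(0,1)$.
Then
\[
  \chi(\zeta)=\frac{s+\zeta}{s-\zeta}\,u(\zeta),
\]
where $u$ is holomorphic and has no zeros in $\D$. Choose a polynomial $v$ close to
$u$ on $s\ol\D$, and set
\[
  \tau(t)=t\,v\Bigl(s\,\frac{t-1}{t+1}\Bigr),\qquad H=\{t\in\C:\mathrm{Re}\,t\ge0\}.
\]
The rational function $\tau$ vanishes at $0$, has a simple pole at $\infty$, and has
no poles in $H$. For $t\in H$, the point $\zeta=s(t-1)/(t+1)$ lies in $s\ol\D$, and
$\tau(t)=\chi(\zeta)v(\zeta)/u(\zeta)$. Since $\chi(s\ol\D)$ is a compact subset of
$\P^1\setminus\Sigma$, we have $\tau(H)\cap\Sigma=\emptyset$ if $v/u$ is close enough
to $1$. The closed set $\{c\}\times(h(c)+\tau(H))$ then has positive distance from
$Q$. Hence there is a neighborhood $V\subset\P^1\setminus P_h$ of $c$ such that
\begin{equation}\label{near}
  (z,h(z)+\tau(t))\notin Q\qquad\text{for all } z\in V,\ t\in H.
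\end{equation}

Take a round disc in $\Delta$ which is tangent to $b\Delta$ at $c$. Let $\mu$ be a
M\"obius transformation mapping it onto the open left half-plane, with
$\mu(c)=\infty$. Then $\mu$ maps $\P^1\setminus(\Delta\cup\{c\})$ into $H$. For
$\delta>0$ put
\[
  k(z)=\tau(\delta\mu(z)).
\]
This function satisfies (1), and $G_{h+k}(A\cap V)$ misses $Q$ by \eqref{near}. As
$\delta\to0$, we have $k\to0$ uniformly outside every neighborhood of $c$. Since
$G_h(A)$ has positive distance from $Q$, both (2) and (3) hold for small $\delta$.
Finally, the residue of $k$ at $c$ is $\delta\,v(s)\,\mathrm{Res}_c\,\mu$. Its
argument does not depend on $\delta$, and it can be adjusted beforehand by
multiplying $v$ by a constant close to $1$.
\end{proof}

\section{The main lemma}\label{sec:key}

In this section we push parts of a rational graph out of a large ball. We first treat
compact parts, by the usual argument of shrinking discs towards points.

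\begin{lemma}\label{compact}
Let $h$ be a rational function, $A\subset\P^1\setminus P_h$ a compact set with
connected complement, and $L$ a polynomially convex set disjoint from $G_h(A)$. Given
a closed ball $B\subset\C^2$ and $\epsilon>0$, there is $\phi\in\Aut\C^2$ such that
$|\phi-\Id|<\epsilon$ on $L$ and $\phi(G_h(A))\cap B=\emptyset$.
\end{lemma}

\begin{proof}
Put $S=G_h^{-1}(L)$. Choose a connected, smoothly bounded compact set in the domain
$\P^1\setminus A$ whose interior contains $S\cup P_h$. Its complement consists of
discs $D_1,\ldots,D_l$ which cover $A$, and whose closures are pairwise disjoint and
miss $S\cup P_h$. Choose conformal maps $\chi_i$ of $\D$ onto $D_i$, and set
$A_t=\bigcup_i\chi_i(t\ol\D)$ for $0<t<1$. Fix $s<1$ with $A\subset A_s$. By Lemma
\ref{hull}, $S$ is $h$-convex. So is $S\cup A_t$, since removing closed discs does
not disconnect a domain. By the same lemma,
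\begin{equation}\label{pc}
  L\cup G_h(A_t)\ \text{ is polynomially convex for } 0<t<1.
\end{equation}

Join the points $x_i=G_h(\chi_i(0))$ to points outside $B$ by pairwise disjoint
smooth arcs in $\C^2\setminus L$. Consider the isotopy which is the identity near $L$
and translates small neighborhoods of the $x_i$ along these arcs. Theorem \ref{AL},
applied to $L\cup\{x_1,\ldots,x_l\}$, gives $\phi_1\in\Aut\C^2$ with
$|\phi_1-\Id|<\epsilon$ on $L$ and $\phi_1(x_i)\notin B$ for all $i$. Choose
$t_0\in(0,1)$ so small that $\phi_1(G_h(A_{t_0s}))$ misses $B$.

For small $\eta>0$, the tubes $U_i=\{(z,w):z\in D_i,\ |w-h(z)|<\eta\}$ have closures
disjoint from $L$. For $t_0\le t\le1$, let $\Theta_t$ be the identity near $L$, and
define it on $U_i$ by
\[
  \Theta_t(z,w)=\bigl(z_t,\,w-h(z)+h(z_t)\bigr),\qquad
  z_t=\chi_i\bigl(t\chi_i^{-1}(z)\bigr).
\]
These maps send each $U_i$ injectively into itself, $\Theta_1=\Id$, and
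$\Theta_t(G_h(A_s))=G_h(A_{ts})$. By \eqref{pc} and Theorem \ref{AL} (with $t$
running from $1$ to $t_0$), we can approximate $\Theta_{t_0}$ on $L\cup G_h(A_s)$ by
$\phi_2\in\Aut\C^2$. For a close enough approximation, $\phi=\phi_1\circ\phi_2$ has
the required properties.
\end{proof}

Now let $\cH=\{\Delta_1,\ldots,\Delta_m\}$ be a finite family of holes of a domain
$\Omega$, with $\infty\in\Delta_1$. We associate to it the compact sets
\begin{equation}\label{ME}
  M=\P^1\setminus(\Delta_1\cup\cdots\cup\Delta_m)\subset\C,\qquad E=M\setminus\Omega.
\end{equation}
Since the components $\ol\Delta_j$ are isolated, $E$ is the disjoint union of the
curves $b\Delta_j$ and a {\em compact} set, which consists of all the other
complementary components of $\Omega$.

\begin{definition}\label{adapted}
A rational function $h$ is {\em adapted} to $\cH$ if it has one simple pole $c_j$ on
each curve $b\Delta_j$, it has no other poles on $E$, and the $m$ curves
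$(1/h)(b\Delta_j)$ have pairwise different tangent lines at $0$.
\end{definition}

Once the points $c_j$ are chosen, the last condition depends only on the arguments of
the residues of $h$ at these points.

\begin{lemma}\label{remove}
Let $h$ be adapted to $\cH$, and let $L$ be a polynomially convex set disjoint from
$G_h(E)$. Given a compact set $B\subset\C^2$ and $\epsilon>0$, there is
$\psi\in\Aut\C^2$ such that $|\psi-\Id|<\epsilon$ on $L$ and
$\psi(G_h(E))\cap B=\emptyset$.
\end{lemma}

\begin{proof}
We may assume that $B$ is a closed ball. Near $c_j$, the set $E$ coincides with
$b\Delta_j$. If $\gamma_j$ is a regular parametrization of this curve with
$\gamma_j(0)=c_j$, then $1/h(\gamma_j(t))=t\kappa_j(t)$, where $\kappa_j$ is smooth
near $0$ and $\kappa_j(0)\ne0$. The $2m$ numbers $\pm\kappa_j(0)$ have distinct
arguments, and $h$ is bounded on $E$ away from the points $c_j$. Hence, for large
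$r$, the set $E\cap\{r\le|h|<\infty\}$ consists of $2m$ half-open arcs with pairwise
disjoint images under $h$, and $|h|$ increases strictly from $r$ to $\infty$ along
each of them. We call these arcs the {\em tails}. Fix such an $r$ for which also
$L\subset\{|w|<r\}$.

The compact set $A=E\cap\{|h|\le r\}$ is obtained from $E$ by deleting an open arc
$I_j\ni c_j$ from each $b\Delta_j$. Its complement
$\Omega\cup\bigcup_j(I_j\cup\Delta_j)$ is connected. Lemma \ref{compact} gives
$\phi\in\Aut\C^2$ such that $|\phi-\Id|<\epsilon$ on $L$ and the polynomially convex
set $Q=\phi^{-1}(B)$ misses $G_h(A)$. It remains to move the graph over the tails off
$Q$, which we do by a shear.

Choose $\rho>r$ with $M\subset\{|z|<\rho\}$ and $Q\subset\{|z|<\rho,\ |w|<\rho\}$,
and put
\[
  E'=E\cap\{|h|\le\rho\},\qquad T=r\ol\D\cup h(E').
\]
The set $T$ is a closed disc with $2m$ disjoint smooth arcs attached, each at one
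endpoint, so $\C\setminus T$ is connected. We construct a continuous function $g$ on
$T$, vanishing on $r\ol\D$, such that
\begin{equation}\label{avoid}
  \bigl(z+g(h(z)),\,h(z)\bigr)\notin Q\qquad\text{for all } z\in E'.
\end{equation}
For $z\in A$ this holds by the choice of $Q$. Consider a tail, with initial point
$a\in A$. The complement of $Q$ in the line $\{w=h(a)\}$ is connected, so there is a
path $\alpha\colon[0,1]\to\C$ from $0$ to $2\rho$ with $(a+\alpha(t),h(a))\notin Q$
for all $t$. By compactness, $(z+\alpha(t),h(z))\notin Q$ for all $t$ and all $z$ in
a short initial subarc of the tail. Let $g\circ h$ run through the path $\alpha$ on
this subarc, and let it equal $2\rho$ on the remaining part of the tail in $E'$. This
defines $g$, because $h$ is injective on the union of the tails. Since
$|z+2\rho|>\rho$ on $M$, condition \eqref{avoid} holds.

By Mergelyan's theorem we can approximate $g$ uniformly on $T$ by a polynomial
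$\tilde g$. As $E'$ is compact, \eqref{avoid} persists for $\tilde g$. The shear
$\sigma(z,w)=(z+\tilde g(w),w)$ thus maps $G_h(E')$ into $\C^2\setminus Q$. It does
the same to the rest of $G_h(E)$, where $|w|>\rho$. Moreover, $\sigma$ is as close to
the identity on $L$ as we wish. So we may take $\psi=\phi\circ\sigma$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By Lemma \ref{holes} we may assume that $\Omega$ has dense holes; no other hypothesis
will be used. After a M\"obius transformation, one of the holes, $\Delta_1$, contains
$\infty$. Put $Z=\P^1\setminus\Omega$.

For $n=1,2,\ldots$ we construct
\begin{itemize}
\item a finite family $\cH_n\ni\Delta_1$ of holes, with associated sets $M_n$ and
$E_n$ as in \eqref{ME},
\item a rational function $h_n$ which is adapted to $\cH_n$ and has no poles in
$\Omega$, and
\item an automorphism $\Phi_n$ of $\C^2$,
\end{itemize}
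such that, with $G_n=G_{h_n}$ and $Q_n=\Phi_n^{-1}(\ol\B_n)$,
\begin{equation}\label{ind}
  G_n(E_n)\cap Q_n=\emptyset.
\end{equation}
Each map $F_n=\Phi_n\circ G_n\colon\Omega\to\C^2$ is an injective holomorphic
immersion. Set $K_0=\emptyset$ and $\epsilon_0=1$. In passing from $n$ to $n+1$ we
also choose a compact set $K_n\subset\Omega$ and a number
$\epsilon_n\in(0,\epsilon_{n-1}/2)$ such that
\begin{itemize}
\item[(a)] the interior $\mathring K_n$ contains $K_{n-1}$ and all points of $\Omega$
at distance at least $1/n$ from $b\Omega$,
\item[(b)] every holomorphic map $\Omega\to\C^2$ within $2\epsilon_n$ of $F_n$ on
$K_n$ is an injective immersion on $K_{n-1}$,
\item[(c)] $|F_{n+1}-F_n|<\epsilon_n$ on $K_n$, and
\item[(d)] $|F_{n+1}|>n-1$ on $\Omega\setminus K_n$.
\end{itemize}

To begin, take $\cH_1=\{\Delta_1\}$ and $h_1(z)=1/(z-c_1)$ with $c_1\in b\Delta_1$.
Since $E_1$ is bounded, \eqref{ind} holds when $\Phi_1$ is a large translation in the
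variable $z$. Now assume that $\cH_n$, $h_n$ and $\Phi_n$ are given.

{\em Step 1: New holes.}
By \eqref{ind}, the compact set $M_n\cap G_n^{-1}(Q_n)$ lies in $\Omega$. Choose a
compact set $K_n\subset\Omega$ which contains it in its interior and satisfies (a).
Then
\begin{equation}\label{old}
  G_n(M_n\setminus\mathring K_n)\cap Q_n=\emptyset.
\end{equation}
By the Cauchy estimates, (b) holds for every sufficiently small $\epsilon_n$; fix
one. Only finitely many components $U$ of $\P^1\setminus K_n$ meet the compact set
$Z$. For each of them $U\cap Z$ is clopen in $Z$, so it contains a hole. Enlarge
$\cH_n$ to a finite family $\cH_{n+1}$ which includes a hole in each such $U$.

{\em Step 2: New poles.}
The function $h_n$ has no poles on the closures of the new holes. Pick a boundary
point of each new hole, and apply Lemma \ref{pole} at these points one after another,
with
\[
  A=M_{n+1}\setminus\mathring K_n,\qquad Q=Q_n,\qquad K=K_n.
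\]
The first application is justified by \eqref{old}, and each later one by conclusion
(3) of the one before. Each time, choose the argument of the residue so that the new
tangent line in Definition \ref{adapted} differs from the previous ones; the previous
residues do not change. Adding the resulting functions to $h_n$, we obtain a rational
function $h_{n+1}$, adapted to $\cH_{n+1}$ and without poles in $\Omega$, such that
\begin{gather}
  G_{n+1}(M_{n+1}\setminus\mathring K_n)\cap Q_n=\emptyset,\label{new}\\
  |\Phi_n\circ G_{n+1}-F_n|<\epsilon_n\quad\text{on }K_n.\label{close}
\end{gather}

{\em Step 3: A polynomially convex set.}
Put $S_0=K_n\cup G_{n+1}^{-1}(Q_n)$. Let $S$ be the union of $S_0$ and those
components of $\P^1\setminus S_0$ which miss $P_{h_{n+1}}$. Then $S$ is
$h_{n+1}$-convex, so
\[
  L=Q_n\cup G_{n+1}(S)
\]
is polynomially convex by Lemma \ref{hull}. We claim that $S\cap E_{n+1}=\emptyset$,
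so that $L$ is disjoint from $G_{n+1}(E_{n+1})$.

By \eqref{new} we have $S_0\cap M_{n+1}=K_n$. In particular, $S_0$ misses the
boundary of each hole $\Delta\in\cH_{n+1}$, so $S_0\cap\Delta$ lies in a closed disc
$\Delta'\subset\Delta$. Let $x\in E_{n+1}$, and let $U$ be the component of
$\P^1\setminus K_n$ containing $x$. Each $\Delta'$ either lies in $U$ or misses it.
Hence $U\setminus\bigcup_\Delta\Delta'$ is connected. This set contains $x$ and
misses $S_0$. By Step 1 it also contains the boundary of a hole in $\cH_{n+1}$, and
therefore a pole of $h_{n+1}$. Thus $x\notin S$, as claimed.

{\em Step 4: The automorphism.}
Apply Lemma \ref{remove} to $h_{n+1}$, $L$ and $B=\Phi_n^{-1}(\ol\B_{n+1})$, and put
$\Phi_{n+1}=\Phi_n\circ\psi$. Then \eqref{ind} holds for $n+1$. The set $L$ contains
$G_{n+1}(K_n)$ and $Q_n$. So if $\psi$ is close enough to the identity on $L$, then
(c) follows from \eqref{close}, and $\theta=\Phi_{n+1}\circ\Phi_n^{-1}$ satisfies
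$|\theta-\Id|<1$ on $\ol\B_n$. For $y\in\ol\B_{n-1}$, the map
$x\mapsto y+x-\theta(x)$ sends $\ol\B_n$ into itself, so it has a fixed point by
Brouwer's theorem. This shows that
\[
  \ol\B_{n-1}\subset\theta(\ol\B_n)=\Phi_{n+1}(Q_n).
\]
By \eqref{new}, $G_{n+1}(\Omega\setminus K_n)$ misses $Q_n$. Since $\Phi_{n+1}$ is
injective, (d) follows. The induction is complete.

By (a) and (c), the maps $F_n$ converge locally uniformly to a holomorphic map
$F\colon\Omega\to\C^2$, and $|F-F_n|<2\epsilon_n<1$ on $K_n$. By (b), $F$ is an
injective immersion. By (d), we have $|F|>n-2$ on $K_{n+1}\setminus K_n$ for every
$n$, and hence on all of $\Omega\setminus K_n$. So $F$ is proper. \qed

\section{Domains with punctures}

Definition \ref{adapted} allows $h$ to have poles in $\Omega$, so finitely many
punctures require no extra work.

\begin{theorem}\label{main2}
Let $\Omega\subsetneq\P^1$ be a domain with dense holes, and let $p_1,\ldots,p_l$ be
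distinct points of $\Omega$. Then $\Omega^*=\Omega\setminus\{p_1,\ldots,p_l\}$ embeds
properly holomorphically into $\C^2$.
\end{theorem}

\begin{proof}
Start the construction in \S\ref{sec:proof} with
\[
  h_1(z)=\frac1{z-c_1}+\sum_{i=1}^l\frac1{z-p_i}.
\]
The sets $Z$, $M_n$ and $E_n$ are still those of $\Omega$. Step 2 adds no poles in
$\Omega$, so the poles of each $h_n$ in $\Omega$ are exactly $p_1,\ldots,p_l$. Thus
$F_n$ is defined on $\Omega^*$, and the compact set $M_n\cap G_n^{-1}(Q_n)$ in Step 1
lies in $\Omega^*$. We may therefore choose $K_n\subset\Omega^*$, and replace
$\Omega$ by $\Omega^*$ in (a)--(d) and in the passage to the limit. The rest of the
proof is unchanged.
\end{proof}

\begin{corollary}\label{cor}
Let $\Omega\subsetneq\P^1$ be a domain whose complement has at most countably many
components and only finitely many isolated points. Then $\Omega$ embeds properly
holomorphically into $\C^2$.
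\end{corollary}

\begin{proof}
Add the isolated points of the complement to $\Omega$. If the result is $\P^1$, then
after a M\"obius transformation $\Omega=\P^1\setminus P_h$ for some rational function
$h$, and $G_h$ is the required embedding. Otherwise, apply Lemma \ref{holes} to the
enlarged domain and use Theorem \ref{main2}.
\end{proof}

\begin{remark}
Corollary \ref{cor} is also due to Forstneri\v c and Wold \cite{FW13}. In Theorem
\ref{main2} the complement of $\Omega$ may have uncountably many components, and the
non-isolated ones may have any shape. On the other hand, \cite[Theorem 5.1]{FW13}
includes some circle domains with uncountably many point components whose holes are
not dense. Those domains lie outside Theorem \ref{main}, and our argument does not
cover them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} L.~V. Ahlfors and L.~Sario, \emph{Riemann Surfaces}, Princeton
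University Press, 1960.

\bibitem{AF} A.~Alarc\'on and F.~Forstneri\v c, \emph{Embedded complex curves in the
affine plane}, Ann. Mat. Pura Appl. (4) \textbf{203} (2024); arXiv:2301.10304.

\bibitem{AL} E.~Anders\'en and L.~Lempert, \emph{On the group of holomorphic
automorphisms of $\C^n$}, Invent. Math. \textbf{110} (1992), 371--388.

\bibitem{BF} G.~Buzzard and F.~Forstneri\v c, \emph{A Carleman type theorem for
proper holomorphic embeddings}, Ark. Mat. \textbf{35} (1997), 157--169.

\bibitem{F} F.~Forstneri\v c, \emph{Stein Manifolds and Holomorphic Mappings},
Ergeb. Math. Grenzgeb. (3), vol.~56, Springer, 2011.

\bibitem{FR} F.~Forstneri\v c and J.-P. Rosay, \emph{Approximation of biholomorphic
mappings by automorphisms of $\C^n$}, Invent. Math. \textbf{112} (1993), 323--349;
erratum, \textbf{118} (1994), 573--574.

\bibitem{FW09} F.~Forstneri\v c and E.~F. Wold, \emph{Bordered Riemann surfaces in
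$\C^2$}, J. Math. Pures Appl. (9) \textbf{91} (2009), 100--114.

\bibitem{FW13} F.~Forstneri\v c and E.~F. Wold, \emph{Embeddings of infinitely
connected planar domains into $\C^2$}, Anal. PDE \textbf{6} (2013), 499--514.

\bibitem{GS} J.~Globevnik and B.~Stens\o nes, \emph{Holomorphic embeddings of planar
domains into $\C^2$}, Math. Ann. \textbf{303} (1995), 579--597.

\bibitem{HS} Z.-X. He and O.~Schramm, \emph{Fixed points, Koebe uniformization and
circle packings}, Ann. of Math. (2) \textbf{137} (1993), 369--406.

\bibitem{M} I.~Majcen, \emph{Embedding certain infinitely connected subsets of
bordered Riemann surfaces properly into $\C^2$}, J. Geom. Anal. \textbf{19} (2009),
695--707.

\bibitem{R} H.~Rossi, \emph{The local maximum modulus principle}, Ann. of Math. (2)
\textbf{72} (1960), 1--11.

\bibitem{S} E.~L. Stout, \emph{Polynomial Convexity}, Progress in Mathematics,
vol.~261, Birkh\"auser, 2007.

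\bibitem{W} E.~F. Wold, \emph{Proper holomorphic embeddings of finitely and some
infinitely connected subsets of $\C$ into $\C^2$}, Math. Z. \textbf{252} (2006),
1--9; arXiv:math/0410188.

\end{thebibliography}

\end{document}
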